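\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{mthm}{Main Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\wh}{\widehat}
\newcommand{\Rt}{\widetilde R}
\newcommand{\Ru}{\mathfrak{R}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
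\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Qs}{\mathsf{Q}}

\title{\Large\bf A short proof of the isomorphism between the $R$-matrix
and Drinfeld presentations in type $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jing, Liu and Molev (2019) proved that the Gauss decomposition identifies the
$R$-matrix and Drinfeld presentations of the quantum affine algebra of type $C$.
We give a short proof of their theorem, with the same explicit formulas and with
the central element retained. No Drinfeld relation has to be checked in the
$R$-matrix algebra, and we use neither rank reduction nor the product formula
for the universal $R$-matrix. The Gaussian generators are found from a matrix
identity whose two sides are triangular in opposite directions. Injectivity
follows from a dimension count at $q=1$.
\end{abstract}

\tableofcontents

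\section{Introduction}

Besides its definition by Chevalley generators, a quantum affine algebra has a
presentation by currents, due to Drinfeld~\cite{d:nr}, and an $R$-matrix
presentation, due to Reshetikhin and Semenov-Tian-Shansky~\cite{rs}.
Beck~\cite{b} related the first two. Ding and I.~Frenkel~\cite{df} related the
last two in type $A$ by means of the Gauss decomposition. Their theorem was
extended by Jing, Liu and Molev to type $C$ in \cite{jlm} and to types $B$ and
$D$ in \cite{jlm:bd}. Our purpose is to simplify the proof of the main theorem
of \cite{jlm}.

That proof constructs homomorphisms in both directions between extended versions
of the two algebras. In one direction, every Drinfeld relation is verified for the
Gaussian generators, using quantum minors, rank reduction, the type $A$ results
of \cite{df} and calculations in rank two. In the other, the $L$-operators are
computed from the product formula for the universal $R$-matrix \cite{kt,da:rm},
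as in the work of E.~Frenkel and Mukhin~\cite{fm}. Hayaishi and Miki~\cite{hm}
had earlier used this formula to express Gaussian generators of the $L$-operators
through Drinfeld generators in the classical types. More recent work includes a
conceptual treatment of rank reduction by Hong and Tsymbaliuk~\cite{ht} and a
two-parameter theorem in type $B$ by Hu, Xu and Zhuang~\cite{hxz}. The proofs
known to us rely on rank reduction, on the product formula, or on both.

We need neither of them, and we construct only one homomorphism. The results
taken from the literature are Beck's theorem, some general facts from Lusztig's
book~\cite{l}, including the existence of the universal $R$-matrix, and the
Yang--Baxter equation for Jimbo's $R$-matrix~\cite{j}. Each is stated before it
is used. No result of \cite{df} or \cite{jlm} enters the proof.

Several of the ideas have precedents. The construction of the homomorphism in
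Sec.~\ref{sec:lop} is that of I.~Frenkel and Reshetikhin~\cite{fr}. The plan of
obtaining a surjection from the universal $R$-matrix and proving its injectivity
in a classical limit was used for Yangians in \cite{grw,w} and for finite type
quantum groups in \cite{gruw}. The authors of \cite{jlm} expected the approach of
\cite{grw,w} to apply to quantum affine algebras. (The bibliography of \cite{gruw}
also lists a manuscript on orthogonal and symplectic quantum loop algebras, which
we have not seen.) The argument of Sec.~\ref{sec:gauss} is close in spirit to work
of Gautam, Toledano Laredo and Wendlandt~\cite{gtw}, who construct a triangular
factor of the Yangian $R$-matrix from the coproducts of the Cartan generators of
degree one.

We now set up the statement, in the conventions of \cite{jlm}. Fix $n\geqslant1$
and put $i'=2n+1-i$. Let $\ep_1,\dots,\ep_n$ be orthonormal vectors and set
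$\ep_{i'}=-\ep_i$. The simple roots of $\spa_{2n}$ are $\al_i=\ep_i-\ep_{i+1}$ for
$i=1,\dots,n$; in particular $\al_n=2\ep_n$. Put
\[
A_{ij}=\frac{2(\al_i,\al_j)}{(\al_i,\al_i)},\qquad q_i=q^{(\al_i,\al_i)/2},\qquad
[k]_q=\frac{q^k-q^{-k}}{q-q^{-1}}.
\]

The {\em Drinfeld presentation} is the $\CC(q)$-algebra with generators
$x^\pm_{i,m}$, $a_{i,l}$, $k_i^{\pm1}$ and $q^{\pm c/2}$, where
$1\leqslant i\leqslant n$, $m\in\ZZ$ and $l\in\ZZ\setminus\{0\}$. The invertible
element $q^{c/2}$ is central, the invertible elements $k_i$ commute with each
other and with the $a_{j,l}$, and
\begin{gather}
k_ix^\pm_{j,m}k_i^{-1}=q_i^{\pm A_{ij}}x^\pm_{j,m},\qquad
[a_{i,m},a_{j,l}]=\de_{m,-l}\,\frac{[mA_{ij}]_{q_i}}{m}\,
\frac{q^{mc}-q^{-mc}}{q_j-q_j^{-1}},\notag\\
[a_{i,m},x^\pm_{j,l}]=\pm\frac{[mA_{ij}]_{q_i}}{m}\,q^{\mp|m|c/2}\,x^\pm_{j,m+l},
\label{ax}\\
x^\pm_{i,m+1}x^\pm_{j,l}-q_i^{\pm A_{ij}}x^\pm_{j,l}x^\pm_{i,m+1}
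=q_i^{\pm A_{ij}}x^\pm_{i,m}x^\pm_{j,l+1}-x^\pm_{j,l+1}x^\pm_{i,m},\label{xx}\\
[x^+_{i,m},x^-_{j,l}]=\de_{ij}\,
\frac{q^{(m-l)c/2}\psi_{i,m+l}-q^{(l-m)c/2}\varphi_{i,m+l}}{q_i-q_i^{-1}},
\label{xpxm}\\
\sum_{\sigma\in\mathfrak S_r}\sum_{l=0}^r(-1)^l\genfrac{[}{]}{0pt}{}{r}{l}_{q_i}
x^\pm_{i,m_{\sigma(1)}}\cdots x^\pm_{i,m_{\sigma(l)}}\,x^\pm_{j,m}\,
x^\pm_{i,m_{\sigma(l+1)}}\cdots x^\pm_{i,m_{\sigma(r)}}=0.\notag
\end{gather}
In the last line $i\ne j$ and $r=1-A_{ij}$. The elements in \eqref{xpxm} are the
coefficients of
\begin{align*}
\psi_i(u)&=\sum_{m\in\ZZ}\psi_{i,m}u^{-m}
=k_i\exp\Big((q_i-q_i^{-1})\sum_{l>0}a_{i,l}u^{-l}\Big),\\
\varphi_i(u)&=\sum_{m\in\ZZ}\varphi_{i,m}u^{-m}
=k_i^{-1}\exp\Big({-}(q_i-q_i^{-1})\sum_{l>0}a_{i,-l}u^{l}\Big).
\end{align*}
We also set $x^\pm_i(u)=\sum_mx^\pm_{i,m}u^{-m}$. As in \cite[Secs~2.2 and~5]{jlm},
we adjoin a square root $k_n^{1/2}$, which commutes with $k_i$, $a_{i,l}$ and
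$q^{c/2}$ and satisfies
$k_n^{1/2}x^\pm_{j,m}k_n^{-1/2}=q^{\pm A_{nj}}x^\pm_{j,m}$.
The resulting algebra is denoted by $U_q(\wh\spa_{2n})$.

For the second presentation, let $e_{ij}$ be the matrix units of size $2n$. For
$i\leqslant n$ put $\ve_i=-\ve_{i'}=1$ and $\bar\imath=-\overline{i'}=n+1-i$, and
let $\xi=q^{-2n-2}$. Define
\begin{gather*}
P=\sum_{i,j}e_{ij}\ot e_{ji},\qquad
Q=\sum_{i,j}q^{\bar\imath-\bar\jmath}\ve_i\ve_j\,e_{i'j'}\ot e_{ij},\\
R=\sum_{i,j}q^{(\ep_i,\ep_j)}e_{ii}\ot e_{jj}
+(q-q^{-1})\Big(\sum_{i<j}e_{ij}\ot e_{ji}
-\sum_{i>j}q^{\bar\imath-\bar\jmath}\ve_i\ve_j\,e_{i'j'}\ot e_{ij}\Big).
\end{gather*}
The $R$-matrix of \cite{jlm} is $R(u)=q^{-1}\xi\,f(u)\,\Rt(u)$, where
\begin{equation}\label{rt}
\Rt(u)=(1-u)(1-u\xi^{-1})\,R-(q-q^{-1})(1-u\xi^{-1})\,P+(q-q^{-1})(1-u)\,Q
\end{equation}
and $f(u)$ is the only series in $1+u\,\CC(q)[[u]]$ with
\begin{equation}\label{f}
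f(u)f(u\xi)\,(1-uq^{-2})(1-uq^2)(1-u\xi)(1-u\xi^{-1})=1.
\end{equation}
By Jimbo~\cite{j}, we have the Yang--Baxter equation
\begin{equation}\label{ybe}
\Rt_{12}(u/v)\Rt_{13}(u/z)\Rt_{23}(v/z)=\Rt_{23}(v/z)\Rt_{13}(u/z)\Rt_{12}(u/v).
\end{equation}

The {\em $R$-matrix presentation} $U^R_q(\wh\spa_{2n})$ has as generators a central
invertible element $q^{c/2}$ and the coefficients of the series
$l^\pm_{ij}(u)=\sum_{m\geqslant0}l^\pm_{ij}[\mp m]\,u^{\pm m}$, which form two
$2n\times2n$ matrices $L^\pm(u)$. One requires that $l^+_{ij}[0]=l^-_{ji}[0]=0$ for
$i<j$, that $l^+_{ii}[0]$ and $l^-_{ii}[0]$ be mutually inverse, and that
\begin{align}
R(u/v)L^\pm_1(u)L^\pm_2(v)&=L^\pm_2(v)L^\pm_1(u)R(u/v),\label{rll}\\
R(uq^c/v)L^+_1(u)L^-_2(v)&=L^-_2(v)L^+_1(u)R(uq^{-c}/v),\label{rllm}\\
L^\pm(u)\,D\,L^\pm(u\xi)^{\rm t}D^{-1}&=1.\label{unit}
\end{align}
Here $D=\diag[q^{\bar1},\dots,q^{\overline{2n}}]$ and
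$e_{ij}^{\rm t}=\ve_i\ve_je_{j'i'}$, and subscripts indicate tensor factors. The
scalar $f(u/v)$ cancels from \eqref{rll}. Written out in entries, \eqref{unit} reads
\begin{equation}\label{unitent}
\sum_a\ve_aq^{\bar a}\,l^\pm_{ia}(u)\,l^\pm_{ka'}(u\xi)=\ve_iq^{\bar\imath}\,\de_{ki'}.
\end{equation}

The constant term of $L^\pm(u)$ is triangular with invertible diagonal. Hence there
is a unique {\em Gauss decomposition} $L^\pm(u)=F^\pm(u)H^\pm(u)E^\pm(u)$ in which
$F^\pm(u)=[f^\pm_{ij}(u)]$ is lower unitriangular, $H^\pm(u)=\diag[h^\pm_i(u)]$, and
$E^\pm(u)=[e^\pm_{ij}(u)]$ is upper unitriangular. With $u_\pm=uq^{\pm c/2}$, put
\[
X^+_i(u)=e^+_{i,i+1}(u_+)-e^-_{i,i+1}(u_-),\qquad
X^-_i(u)=f^+_{i+1,i}(u_-)-f^-_{i+1,i}(u_+).
\]
Finally, let $s_i=q^i$ for $i<n$ and $s_n=q^{n+1}$.

\begin{mthm}[Jing--Liu--Molev \cite{jlm}]
There is an isomorphism $U_q(\wh\spa_{2n})\to U^R_q(\wh\spa_{2n})$ such that
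$q^{c/2}\mapsto q^{c/2}$, $k_n^{1/2}\mapsto l^+_{nn}[0]$ and, for $i=1,\dots,n$,
\begin{align*}
x^\pm_i(u)&\mapsto(q_i-q_i^{-1})^{-1}X^\pm_i(us_i),\\
\psi_i(u)&\mapsto h^-_{i+1}(us_i)\,h^-_i(us_i)^{-1},\\
\varphi_i(u)&\mapsto h^+_{i+1}(us_i)\,h^+_i(us_i)^{-1}.
\end{align*}
\end{mthm}

In \cite{jlm} the element $k_n^{1/2}$ appears only in the course of the proof, but
it is needed for surjectivity. Indeed, the involution $L^\pm(u)\mapsto-L^\pm(u)$
changes the sign of $l^+_{nn}[0]$ and fixes the images of all other generators.
So the theorem identifies the Drinfeld presentation without $k_n^{1/2}$ with the
fixed subalgebra of this involution.

We will construct the inverse map $\Phi$. After preparations in
Sec.~\ref{sec:qaa}, we define $\Phi$ in Sec.~\ref{sec:lop}. In Sec.~\ref{sec:gauss}
we show that it takes the Gaussian generators to the Drinfeld generators, and in
Sec.~\ref{sec:inj} that it is injective. The last step also yields a triangular
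decomposition of $U^R_q(\wh\spa_{2n})$.

\section{Quantum affine algebras}\label{sec:qaa}

From now on we write $U=U_q(\wh\spa_{2n})$, $U^R=U^R_q(\wh\spa_{2n})$ and
$\ga=q^{c/2}$.

\subsection{Drinfeld--Jimbo generators and the coproduct}

Let $\Qs$ be the root lattice of $\spa_{2n}$ and $\wh\Qs=\Qs\oplus\ZZ\de$, where
$\de$ is orthogonal to all vectors. Put $\al_0=\de-2\ep_1$ and $q_0=q^2$. Let
$\Qs_+$ and $\wh\Qs_+$ be the monoids generated by $\al_1,\dots,\al_n$ and by
$\al_0,\dots,\al_n$, respectively. The algebra $U$ is $\wh\Qs$-graded by
$\deg x^\pm_{i,m}=\pm\al_i+m\de$ and $\deg a_{i,l}=l\de$. For $a\leqslant n$ set
\[
t_a=k_a\cdots k_{n-1}k_n^{1/2},\qquad t_{a'}=t_a^{-1},\qquad k_0=q^ct_1^{-2}.
\]
For $\be=\sum m_i\al_i$ put $k_\be=\prod k_i^{m_i}$, so that $k_\de=\ga^2$. Put
$E_i=x^+_{i,0}$ and $F_i=x^-_{i,0}$ for $i=1,\dots,n$.

We use Beck's theorem in the following form; see \cite[Thm~4.7]{b},
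\cite[Lemma~1.5]{bcp}, and \cite{da:inj} for injectivity. There are elements
$E_0,F_0\in U$ of degrees $\al_0,-\al_0$ such that $U$ is the Drinfeld--Jimbo algebra
on $E_i,F_i$ $(0\leqslant i\leqslant n)$ and the commuting invertible elements
$t_1,\dots,t_n,\ga$. That is, its defining relations are the centrality of $\ga$,
the rule $t_axt_a^{-1}=q^{(\ep_a,\be)}x$ for generators $x$ of degree $\be$, the
relations $[E_i,F_j]=\de_{ij}(k_i-k_i^{-1})/(q_i-q_i^{-1})$ and the quantum Serre
relations. Moreover, if $U^+$ and $U^-$ denote the subalgebras generated by the
$E_i$ and by the $F_i$, then
\begin{equation}\label{beck}
\ga\,a_{i,1},\ \ \ga^2k_i^{-1}x^-_{i,1}\in U^+,\qquad\quad
\ga^{-1}a_{i,-1},\ \ \ga^{-2}x^+_{i,-1}k_i\in U^-.
\end{equation}

Give $U$ the coproduct for which $t_a$ and $\ga$ are group-like and
\[
\De(E_i)=E_i\ot1+k_i\ot E_i,\qquad\De(F_i)=F_i\ot k_i^{-1}+1\ot F_i.
\]
For $x\in U^+_\be$ let $\De^\mu(x)$ be the component of $\De(x)$ in
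$U^+_\mu k_{\be-\mu}\ot U^+_{\be-\mu}$, and define $\partial_j(x)$ by
$\De^{\al_j}(x)=E_jk_{\be-\al_j}\ot\partial_j(x)$. We need three standard facts.
\begin{enumerate}
\item[(U1)] Multiplication $U^-\ot U^0\ot U^+\to U$ is bijective, where $U^0$ is the
algebra of Laurent polynomials in $t_1,\dots,t_n,\ga$ \cite[Sec.~3.2]{l}.
\item[(U2)] $\dim U^\pm_{\pm\be}=p(\be)$, the number of monomials of degree $\be$ in
commuting variables labelled by the positive roots of $\wh\spa_{2n}$, counted with
multiplicity \cite[Sec.~33.1]{l}.
\item[(U3)] For $x\in U^+_\be$ we have
$(q_j-q_j^{-1})[x,F_j]+k_j^{-1}\partial_j(x)\in k_jU^+$. If $\be\ne0$ and
$\partial_j(x)=0$ for $j=0,\dots,n$, then $x=0$ \cite[3.1.6 and 1.2.15]{l}.
\end{enumerate}

The next lemma is the lowest case of known coproduct formulas; cf.~\cite{da:rm}.

\begin{lem}\label{lem:cop}
For $a=a_{i,\pm1}$, the element $\De(a)-a\ot\ga^{-1}-\ga\ot a$ is a sum of tensors
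$y\ot z$ with $\deg y\in-\nu+\ZZ\de$ and $\deg z\in\nu+\ZZ\de$, where
$\nu\in\Qs_+\setminus\{0\}$.
\end{lem}

\begin{proof}
Suppose that $b\in U^+_\de$ and $[b,F_j]\in k_jU^+$ for $j=1,\dots,n$. Then
$\De^{\al_j}(b)=0$ for these $j$, by (U1) and (U3). Let $\mu\in\Qs_+\setminus\{0\}$
and write $\De^\mu(b)=\sum_ry_rk_{\de-\mu}\ot z_r$ with linearly independent $z_r$.
For $j\geqslant1$ the component of $(\De\ot\id)\De(b)=(\id\ot\De)\De(b)$ of degree
$(\al_j,\mu-\al_j,\de-\mu)$ vanishes, so $\partial_j(y_r)=0$. Also
$\partial_0(y_r)=0$ for degree reasons. Hence $\De^\mu(b)=0$ by (U3). Since $\al_0$
occurs exactly once in $\de$, we are left with
\begin{equation}\label{copb}
\De(b)\in b\ot1+\ga^2\ot b+\sum_{\nu\in\Qs_+\setminus\{0\}}U_{\de-\nu}\ot U_\nu.
\end{equation}
By \eqref{ax} and \eqref{beck}, this applies to $b=\ga a_{i,1}$ and gives the claim
for $a_{i,1}$.

Let $\Omega$ be the $\CC$-linear anti-involution which interchanges $E_j$ and $F_j$
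and inverts $q$, $\ga$ and the $t_a$. It satisfies
$\De\Omega=(\Omega\ot\Omega)\De^{\op}$. By \eqref{ax} and \eqref{beck} we have
$[E_j,\ga^{-1}a_{i,-1}]\in U^-k_j^{-1}$ for $j\geqslant1$, so \eqref{copb} holds for
$b=\Omega(\ga^{-1}a_{i,-1})$. Applying $\Omega\ot\Omega$ and exchanging the factors
gives the claim for $a_{i,-1}$.
\end{proof}

\subsection{Vector representation}

Let $V=\CC(q)^{2n}$ with basis $|1\rangle,\dots,|2n\rangle$. For any nonzero
$\kappa\in\CC(q)$, the Drinfeld--Jimbo relations are satisfied by $\pi(\ga)=1$,
$\pi(t_a)=\sum_bq^{-(\ep_a,\ep_b)}e_{bb}$ and
\begin{alignat*}{2}
\pi(E_i)&=-e_{i+1,i}+e_{i',(i+1)'},\qquad&
\pi(F_i)&=-e_{i,i+1}+e_{(i+1)',i'}\qquad(1\leqslant i<n),\\
\pi(E_n)&=-e_{n+1,n},&\pi(F_n)&=-e_{n,n+1},\\
\pi(E_0)&=\kappa\,e_{1,1'},&\pi(F_0)&=\kappa^{-1}e_{1',1}.
\end{alignat*}
For $x$ of degree $\mu+m\de$ with $\mu\in\Qs$, put $\pi_u(x)=u^m\pi(x)$. The vector
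$|b\rangle$ has weight $-\ep_b$, so $\pi(x)$ is a combination of the $e_{ab}$ with
$\ep_b-\ep_a=\mu$. Thus $\pi(x)$ is diagonal if $\mu=0$. For $\mu\ne0$ it is
strictly lower triangular if $\mu\in\Qs_+$, and strictly upper triangular if
$-\mu\in\Qs_+$.

\begin{lem}\label{lem:vec}
The constant $\kappa$ can be chosen so that, for $i=1,\dots,n$ and $m=\pm1$,
\[
\pi(a_{i,m})_{i+1,i+1}-\pi(a_{i,m})_{ii}=[2]_{q_i}\,s_i^{-m}.
\]
\end{lem}

\begin{proof}
Denote the left hand side by $[2]_{q_i}z_{i,m}$. By \eqref{ax},
$\pi(x^+_{i,l+m})_{i+1,i}=z_{i,m}\,\pi(x^+_{i,l})_{i+1,i}$. Since
$\pi(x^+_{i,0})_{i+1,i}=-1$, we get $z_{i,1}z_{i,-1}=1$ and
$\pi(x^+_{i,1})_{i+1,i}=-z_{i,1}$. For $i<n$ the operators $\pi(x^+_{i+1,l})$
annihilate $|i\rangle$. So the $(i+2,i)$ entry of \eqref{xx}, with $j=i+1$ and
$m=l=0$, gives $z_{i+1,1}=q^{(\al_i,\al_{i+1})}z_{i,1}$. The numbers $s_i^{-1}$ obey
the same recurrence. Rescaling $\kappa$ multiplies $z_{1,1}$ by the same factor, so
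we can arrange that $z_{1,1}=s_1^{-1}$.
\end{proof}

We fix this value of $\kappa$.

\section{The universal $R$-matrix and $L$-operators}\label{sec:lop}

\subsection{Relations for the $L$-operators}

We use only the following properties of the universal $R$-matrix \cite{d:qg}. There
is a formal sum $\Theta=\sum_{\be\in\wh\Qs_+}\Theta_\be$ with
\[
\Theta_\be\in U^+_\be\ot U^-_{-\be},\qquad\Theta_0=1\ot1,\qquad
\Theta_{\al_i}=-(q_i-q_i^{-1})\,E_i\ot F_i,
\]
such that $\Ru=\Theta\,\Kc$ satisfies
\begin{equation}\label{quasi}
\De^{\op}(x)\,\Ru=\Ru\,\De(x),\qquad(\De\ot\id)\Ru=\Ru_{13}\Ru_{23},\qquad
(\id\ot\De)\Ru=\Ru_{13}\Ru_{12}
\end{equation}
for all $x\in U$. Here $\Kc=q^{-\sum_{a\leqslant n}\ep_a\ot\ep_a-c\ot d-d\ot c}$,
where formally $t_a=q^{\ep_a}$ and $[d,x]=mx$ for $\deg x\in\Qs+m\de$. For
$x\in U_\be$ we have
\begin{equation}\label{kc}
\Kc\,(x\ot1)=(x\ot k_\be^{-1})\,\Kc,\qquad\Kc\,(1\ot x)=(k_\be^{-1}\ot x)\,\Kc.
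\end{equation}
The precise meaning of \eqref{quasi} over $\CC(q)$ is obtained by moving the factors
$\Kc$ to the right with \eqref{kc} and cancelling them. This leaves identities for
$\Theta$ alone; see \cite{t}, or \cite[Secs~4.1 and 4.2]{l}, where the tensor
factors of $\Theta$ are in the opposite order.

Put $T=\diag[t_1,\dots,t_{2n}]$, and let $\tau_u$ be the shift operator defined by
$\tau_u\,g(u)\,\tau_u^{-1}=g(u\ga)$. The images of $\Kc$ under $\pi_u\ot\id$ and
$\pi_u\ot\pi_v$ are, respectively,
\[
T\,\tau_u^{-2}\qquad\text{and}\qquad K=\sum_{a,b}q^{-(\ep_a,\ep_b)}e_{aa}\ot e_{bb};
\]
both operators obey the rules \eqref{kc}. Define
\begin{alignat}{2}
\Mc^+(u)&=(\pi_u\ot\id)\,\Theta,\qquad&\Mc^-(u)&=(\pi_u\ot\id)\,\Theta_{21}^{-1},
\label{mc}\\
\Lc^+(u)&=\Mc^+(u_+)\,T,&\Lc^-(u)&=T^{-1}\Mc^-(u_+).\label{lc}
\end{alignat}
The matrix $\Mc^\pm(u)$ is a power series in $u^{\pm1}$. The coefficient of $u^r$ in
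its $(i,j)$ entry lies in $U^\mp$ and has degree $\ep_i-\ep_j-r\de$. The constant
terms $\Mc^+[0]$ and $\Mc^-[0]$ are lower and upper unitriangular, respectively, and
for $i\leqslant n$
\begin{equation}\label{zero}
\Mc^+[0]_{i+1,i}=(q_i-q_i^{-1})\,F_i,\qquad\Mc^-[0]_{i,i+1}=-(q_i-q_i^{-1})\,E_i.
\end{equation}
Finally, set $\De_u=(\pi_u\ot\id)\De$, $\De'_u=(\pi_u\ot\id)\De^{\op}$ and
$\Rc(u)=(\id\ot\pi)\Lc^+(u)$. Note that $(\pi_u\ot\pi_v)\Ru=\Rc(u/v)$.

\begin{lem}\label{lem:lop}
For all $x\in U$ we have
\begin{equation}\label{inter}
\De'_{u_\pm}(x)\,\Lc^\pm(u)=\Lc^\pm(u)\,\De_{u_\mp}(x).
\end{equation}
The matrices $\Lc^\pm(u)$ satisfy \eqref{rll} and \eqref{rllm} with $\Rc(u)$ in
place of $R(u)$, and they satisfy \eqref{unit}.
\end{lem}

\begin{proof}
Both $\Ru^+=\Ru$ and $\Ru^-=\Ru_{21}^{-1}$ satisfy \eqref{quasi}, and
\[
(\pi_u\ot\id)\,\Ru^\pm=\tau_u^{\mp1}\Lc^\pm(u)\,\tau_u^{\mp1}.
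\]
So the first identity in \eqref{quasi} gives \eqref{inter}.

The Yang--Baxter equation for $\Ru$ follows from \eqref{quasi}. After permuting the
tensor factors, it gives
$\Ru_{12}\Ru^\sigma_{13}\Ru^\rho_{23}=\Ru^\rho_{23}\Ru^\sigma_{13}\Ru_{12}$ for
$(\sigma,\rho)=(+,+)$, $(-,-)$ and $(+,-)$. Apply $\pi_u\ot\pi_v\ot\id$ and put
$S=\tau_u^{-\sigma}\tau_v^{-\rho}$, reading the signs as $\pm1$. We obtain
\[
S^{-1}\Rc(u/v)S\;\Lc^\sigma_1(u)\Lc^\rho_2(v)
=\Lc^\rho_2(v)\Lc^\sigma_1(u)\;S\,\Rc(u/v)S^{-1}.
\]
This is \eqref{rll} for equal signs and \eqref{rllm} for $(+,-)$.

By \eqref{unitent}, relation \eqref{unit} says that $\Lc^\pm_1(u)\Lc^\pm_2(u\xi)$
fixes the vector
\[
w=\sum_aw_a\,|a,a'\rangle,\qquad w_a=\ve_aq^{\bar a}.
\]
By the second identity in \eqref{quasi}, this product is given by \eqref{mc} and
\eqref{lc} with $\pi_u$ replaced by $(\pi_u\ot\pi_{u\xi})\De$ and $T$ by $T_1T_2$.
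In that representation $E_i$ and $F_i$ annihilate $w$. Indeed, the conditions for
this are $w_i=qw_{i+1}$ and $w_{(i+1)'}=qw_{i'}$ for $1\leqslant i<n$, then
$w_n=-q^2w_{n'}$ for $i=n$, and $w_{1'}=-q^2\xi\,w_1$ for $i=0$, and all of them
hold. So only $\Theta_0$ contributes, and it remains to note that $T_1T_2w=w$.
\end{proof}

\subsection{Identification of the $R$-matrix}

The following lemma goes back to \cite{j} and \cite{fr}. We prove it because the
exact scalar factor matters in \eqref{rllm}.

\begin{lem}\label{lem:r}
We have $\Rc(u)=f(u)\Rt(u)=q\,\xi^{-1}R(u)$.
\end{lem}

\begin{proof}
Call $2nm+a-b$ the height of $u^me_{ab}$. By \eqref{rt},
\begin{equation}\label{rzero}
\Rt(0)=K-(q-q^{-1})\sum_{a>b}e_{ab}\ot
\big(e_{ba}-q^{\bar b-\bar a}\ve_a\ve_b\,e_{a'b'}\big),
\end{equation}
and the coefficient of $u\,e_{1,1'}\ot e_{1',1}$ in $\Rt(u)$ is $-q(q^2-q^{-2})$.
Therefore
\[
\Rt(u/v)=\Big(1-\sum_{i=0}^n(q_i-q_i^{-1})\,\pi_u(E_i)\ot\pi_v(F_i)\Big)K+\cdots,
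\]
where each omitted term has heights $h$ and $-h$ in the two factors, for some
$h\geqslant2$. Take the terms of height $-1$ in the third factor of \eqref{ybe}.
Move $K_{13}K_{23}$ to the right by \eqref{kc} and cancel it; it commutes with
$\Rt_{12}$ because $\Rt$ preserves weights. As the $\pi_z(F_i)$ are linearly
independent, we get
\[
\Rt(u/v)\,(\pi_u\ot\pi_v)\De(E_i)=(\pi_u\ot\pi_v)\De^{\op}(E_i)\,\Rt(u/v),
\qquad i=0,\dots,n.
\]
By \eqref{quasi} the same holds for $\Rc(u/v)$. So $\Rt(u)^{-1}\Rc(u)$ commutes with
the operators $(\pi_u\ot\pi)\De(E_i)$.

These operators generate the full matrix algebra over $\CC(q,u)$. To see this, divide
$E_0$ by $\kappa$ and specialize to $q=1$, $u=-1$. The Chevalley generators $e_i$ of
the loop algebra generate a Lie algebra containing $t\,\spa_{2n}[t]$, and evaluation
at $t=-1$ and $t=1$ maps it onto $\spa_{2n}\oplus\spa_{2n}$. The latter acts
irreducibly on $\CC^{2n}\ot\CC^{2n}$. By Burnside's theorem, some $(2n)^4$ monomials
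in our operators are linearly independent after specialization, and hence before it.

Thus $\Rc(u)=g(u)\Rt(u)$ for a scalar power series $g(u)$, and $g(0)=1$ since both
constant terms have diagonal part $K$. Applying $\pi$ to
$\Lc^+_1(u)\Lc^+_2(u\xi)w=w$ gives
\[
g(u)g(u\xi)\,\Rt_{13}(u)\Rt_{23}(u\xi)\,\big(w\ot|1\rangle\big)=w\ot|1\rangle.
\]
Compare the coefficients of $|1,1',1\rangle$, using
\begin{align*}
\langle1,1|\,\Rt(u)&=q^{-1}(1-uq^2)(1-u\xi^{-1})\,\langle1,1|,\\
\langle1',1|\,\Rt(u\xi)\,|1',1\rangle&=q\,(1-uq^{-2})(1-u\xi).
\end{align*}
We find that $g(u)$ satisfies \eqref{f}, and so $g(u)=f(u)$.
\end{proof}

The constant terms of $\Lc^\pm(u)$ have the required form by \eqref{lc}. So the two
lemmas give the following.

\begin{cor}
There is a homomorphism $\Phi:U^R\to U$ such that $\ga\mapsto\ga$ and
$L^\pm(u)\mapsto\Lc^\pm(u)$. It takes $l^+_{aa}[0]$ to $t_a$.\qed
\end{cor}

\section{Gauss decomposition}\label{sec:gauss}

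By uniqueness, $\Phi$ takes the Gauss factors of $L^\pm(u)$ to those of
$\Lc^\pm(u)$. In this section we work in $U$ and keep the symbols $F^\pm(u)$,
$H^\pm(u)$, $E^\pm(u)$ and $X^\pm_i(u)$ for the images. Relation \eqref{inter}
becomes
\begin{equation}\label{key}
\Big(F^\pm(u)^{-1}\De'_{u_\pm}(x)\,F^\pm(u)\Big)\,H^\pm(u)
=H^\pm(u)\,\Big(E^\pm(u)\,\De_{u_\mp}(x)\,E^\pm(u)^{-1}\Big).
\end{equation}
All formulas of the Main Theorem come from taking $x=a_{i,\pm1}$ and $x=E_i$ here.

\begin{prop}\label{prop:x}
For $i=1,\dots,n$ we have $X^\pm_i(us_i)=(q_i-q_i^{-1})\,x^\pm_i(u)$.
\end{prop}

\begin{proof}
Let $a=a_{i,m}$ with $m=\pm1$. By Lemma~\ref{lem:cop}, the matrix $\De_u(a)$ is upper
triangular and $\De'_u(a)$ is lower triangular. Their respective diagonal parts are
\[
\Lambda_u=a+\ga^{-1}u^m\pi(a),\qquad\Lambda'_u=a+\ga\,u^m\pi(a).
\]
So for $x=a$ the left hand side of \eqref{key} is lower triangular and the right
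hand side is upper triangular. Both sides are therefore diagonal, and so are both
bracketed matrices. The conjugations inside the brackets do not change diagonal
parts. After a shift of $u$, this means that
\[
E^\pm(u_\pm)\,\De_u(a)=\Lambda_u\,E^\pm(u_\pm),\qquad
\De'_u(a)\,F^\pm(u_\mp)=F^\pm(u_\mp)\,\Lambda'_u.
\]
Take the $(i,i+1)$ entry of the first relation and the $(i+1,i)$ entry of the second.
By Lemma~\ref{lem:vec}, they read
\begin{align*}
\big[a,e^\pm_{i,i+1}(u_\pm)\big]
&=[2]_{q_i}\,\ga^{-1}(u/s_i)^m\,e^\pm_{i,i+1}(u_\pm)+\De_u(a)_{i,i+1},\\
\big[a,f^\pm_{i+1,i}(u_\mp)\big]
&=-[2]_{q_i}\,\ga\,(u/s_i)^m\,f^\pm_{i+1,i}(u_\mp)-\De'_u(a)_{i+1,i}.
\end{align*}
The last terms do not depend on the sign $\pm$, so they cancel on subtraction:
\[
\big[a_{i,m},X^\pm_i(us_i)\big]=\pm[2]_{q_i}\,\ga^{\mp1}u^m\,X^\pm_i(us_i),
\qquad m=1,-1.
\]
These equations determine all coefficients of a series recursively from its constant
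term. By \eqref{ax} they also hold for $x^\pm_i(u)$, so it remains to compare constant
terms. By \eqref{lc}, the constant terms of $F^+(u)$ and $E^-(u)$ are $\Mc^+[0]$ and
$\Mc^-[0]$, while those of $E^+(u)$ and $F^-(u)$ equal $1$. By \eqref{zero}, the
constant term of $X^\pm_i(u)$ is thus $(q_i-q_i^{-1})\,x^\pm_{i,0}$.
\end{proof}

\begin{prop}\label{prop:h}
For $i=1,\dots,n$ we have
\[
h^+_{i+1}(us_i)\,h^+_i(us_i)^{-1}=\varphi_i(u),\qquad
h^-_{i+1}(us_i)\,h^-_i(us_i)^{-1}=\psi_i(u).
\]
\end{prop}

\begin{proof}
The matrices $\De_u(E_i)=\pi(k_i)E_i+\pi(E_i)$ and $\De'_u(E_i)=E_i+\pi(E_i)k_i$
vanish outside the diagonal and the first subdiagonal. So the $(i+1,i)$ entry of
\eqref{key} with $x=E_i$ is
\begin{equation}\label{hh}
\Big(\big[E_i,f^\pm_{i+1,i}(u)\big]-k_i\Big)\,h^\pm_i(u)=-h^\pm_{i+1}(u).
\end{equation}
Since $f^-_{i+1,i}(u)$ has zero constant term, Proposition~\ref{prop:x} gives
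\[
f^+_{i+1,i}(us_i)=(q_i-q_i^{-1})\sum_{l\leqslant0}x^-_{i,l}\,u_+^{-l},\qquad
f^-_{i+1,i}(us_i)=-(q_i-q_i^{-1})\sum_{l>0}x^-_{i,l}\,u_-^{-l}.
\]
By \eqref{xpxm} we have
$(q_i-q_i^{-1})[E_i,x^-_{i,l}]=\ga^{-l}\psi_{i,l}-\ga^l\varphi_{i,l}$. The
commutators of $E_i$ with the two series are therefore $k_i-\varphi_i(u)$ and
$k_i-\psi_i(u)$. Substitute these into \eqref{hh}.
\end{proof}

\begin{cor}\label{cor:sur}
The homomorphism $\Phi$ is surjective.
\end{cor}

\begin{proof}
Its image contains $\ga^{\pm1}$, the $t_a$ and the coefficients of $x^\pm_i(u)$,
$\psi_i(u)$ and $\varphi_i(u)$. These elements generate $U$.
\end{proof}

\section{Triangular decomposition and injectivity}\label{sec:inj}

We now work in $U^R$, where we write $t_a=l^+_{aa}[0]$ and
$T=\diag[t_1,\dots,t_{2n}]$. In parallel with \eqref{lc}, define matrices
$M^\pm(u)$ by
\begin{equation}\label{m}
L^+(u)=M^+(u_+)\,T,\qquad L^-(u)=T^{-1}M^-(u_+).
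\end{equation}
Let $N^\pm$ be the subalgebra generated by the coefficients of the entries of
$M^\pm(u)$, and $N^0$ the subalgebra generated by $\ga^{\pm1}$ and the $t_a^{\pm1}$.
Since $\Phi$ takes $M^\pm(u)$ to $\Mc^\pm(u)$, it maps $N^\pm$ into $U^\mp$.

\begin{lem}\label{lem:span}
In $U^R$ we have
\begin{equation}\label{tl}
t_a\,l^\pm_{ij}(v)\,t_a^{-1}=q^{(\ep_a,\ep_i-\ep_j)}\,l^\pm_{ij}(v),\qquad t_at_{a'}=1.
\end{equation}
Moreover, $U^R=N^+N^0N^-$, the map $\Phi:N^0\to U^0$ is bijective, and
$\Phi(N^\pm)=U^\mp$.
\end{lem}

\begin{proof}
Setting $u=0$ in \eqref{rll} and \eqref{rllm} gives
$\Rt(0)L^+_1(0)L^\pm_2(v)=L^\pm_2(v)L^+_1(0)\Rt(0)$. By \eqref{rzero}, all the
matrices here are lower triangular in the first tensor factor. The $(a,a)$ entry in
that factor gives the first relation in \eqref{tl}. The second is the diagonal part
of \eqref{unit} for $L^+(u)$ at $u=0$. Hence $N^0$ is spanned by the Laurent monomials
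in $t_1,\dots,t_n,\ga$, and $\Phi$ takes these to a basis of $U^0$.

Relation \eqref{rllm} can be solved for $L^-_2(v)L^+_1(u)$ as a power series in $u$
and $v^{-1}$. This writes every product $l^-l^+$ of two generators as a finite
combination of products $l^+l^-$ with coefficients in $\CC(q)[\ga^{\pm1}]$. Together
with \eqref{tl}, it gives $U^R=N^+N^0N^-$. By Corollary~\ref{cor:sur} we get
$U=\Phi(N^+)\,U^0\,\Phi(N^-)$, and (U1) forces $\Phi(N^\pm)=U^\mp$.
\end{proof}

\begin{prop}\label{prop:inj}
The maps $\Phi:N^\pm\to U^\mp$ are bijective.
\end{prop}

\begin{proof}
Fix the sign and write $M^\pm(u)=[m_{ij}(u)]=1+Y(u)$. The constant term of $Y(u)$ is
strictly lower triangular for $+$ and strictly upper triangular for $-$. Substitute
\eqref{m} into \eqref{rll} and \eqref{unitent}, and rescale $u$ and $v$ by $\ga^{-1}$.
Use \eqref{tl} to move the elements $t_a^{\pm1}$ to the right for $+$, and to the left
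for $-$. They cancel from every relation, because $t_at_{a'}=1$ and because
$\Rt^{\,ik}_{ab}=\langle i,k|\Rt|a,b\rangle$ vanishes unless
$\ep_i+\ep_k=\ep_a+\ep_b$. What remains is
\begin{gather}
\sum_{a,b}q^{*}\,\Rt^{\,ik}_{ab}(u/v)\,m_{aj}(u)\,m_{bl}(v)
=\sum_{a,b}q^{*}\,m_{kb}(v)\,m_{ia}(u)\,\Rt^{\,ab}_{jl}(u/v),\label{mm}\\
\sum_a\ve_a\,q^{*}\,m_{ia}(u)\,m_{ka'}(u\xi)=\ve_i\,q^{\bar\imath}\,\de_{ki'}.
\label{mu}
\end{gather}
Each $q^*$ stands for an integer power of $q$, depending on the indices, whose value
will not matter.

Let $\Nc$ be the $\CC[q,q^{-1}]$-algebra generated by the coefficients of a matrix
$Y(u)$ of this shape, with \eqref{mm} and \eqref{mu} as its defining relations. Give
the coefficient of $u^r$ in the $(i,j)$ entry the degree $\ep_i-\ep_j-r\de$. The
relations are homogeneous, and by Lemma~\ref{lem:span} we have surjections
\begin{equation}\label{chain}
\CC(q)\ot_{\CC[q,q^{-1}]}\Nc\longrightarrow N^\pm\longrightarrow U^\mp
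\end{equation}
whose composition preserves degrees. The generators of $\Nc$ have nonzero degrees in
$\mp\wh\Qs_+$, with finitely many in each degree. So each component $\Nc_{\mp\be}$ is
a finitely generated $\CC[q,q^{-1}]$-module. Its rank is at most the dimension of the
corresponding component of $\overline\Nc=\Nc/(q-1)\Nc$.

At $q=1$ we have $\xi=1$ and $\Rt(u)=(1-u)^2$. Relation \eqref{mm} becomes
\[
(u^{\pm1}-v^{\pm1})^2\,\big[m_{ij}(u),m_{kl}(v)\big]=0.
\]
The first factor is not a zero divisor among power series in $u^{\pm1}$ and
$v^{\pm1}$, so $\overline\Nc$ is commutative. Relation \eqref{mu} becomes
\[
Y(u)+Y(u)^{\rm t}=-Y(u)Y(u)^{\rm t}.
\]
Let $I$ be the ideal of $\overline\Nc$ generated by the coefficients of $Y(u)$. Modulo
$I^2$ we have $Y(u)+Y(u)^{\rm t}=0$, which is the equation defining $\spa_{2n}$. Thus
the constant term of $Y(u)$ contributes to $I/I^2$ at most one vector for each positive
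root of $\spa_{2n}$. Every other coefficient contributes at most one vector for each
root and $n$ vectors of weight zero. Their degrees are the elements $\mp\al$, where
$\al$ runs over the positive roots of $\wh\spa_{2n}$ with multiplicity. By induction on
the degree, homogeneous lifts of these vectors generate $\overline\Nc$. Since this
algebra is commutative, (U2) gives
\[
\operatorname{rank}\Nc_{\mp\be}\leqslant\dim\overline\Nc_{\mp\be}\leqslant p(\be)
=\dim U^\mp_{\mp\be}.
\]
So the composition \eqref{chain} is injective, and both of its arrows are bijective.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Consider the maps
\[
N^+\ot N^0\ot N^-\longrightarrow U^R\overset{\Phi}{\longrightarrow}U,
\]
where the first is multiplication. It is surjective by Lemma~\ref{lem:span}. The
composition is bijective by the same lemma, Proposition~\ref{prop:inj} and (U1). Hence
both maps are bijective. We have $\Phi(l^+_{nn}[0])=k_n^{1/2}$, and
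Propositions~\ref{prop:x} and~\ref{prop:h} show that $\Phi^{-1}$ is given by the stated
formulas.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{b} J.~Beck, {\it Braid group action and quantum affine algebras},
Comm. Math. Phys. {\bf 165} (1994), 555--568.

\bibitem{bcp} J.~Beck, V.~Chari and A.~Pressley, {\it An algebraic characterization of
the affine canonical basis}, Duke Math. J. {\bf 99} (1999), 455--487.

\bibitem{da:rm} I.~Damiani, {\it La $R$-matrice pour les alg\`ebres quantiques de type
affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. {\bf 31} (1998), 493--523.

\bibitem{da:inj} I.~Damiani, {\it From the Drinfeld realization to the Drinfeld--Jimbo
presentation of affine quantum algebras: injectivity}, Publ. RIMS {\bf 51} (2015),
131--171.

\bibitem{df} J.~Ding and I.~B.~Frenkel, {\it Isomorphism of two realizations of quantum
affine algebra $U_q(\widehat{\mathfrak{gl}(n)})$}, Comm. Math. Phys. {\bf 156} (1993),
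277--300.

\bibitem{d:qg} V.~G.~Drinfeld, {\it Quantum groups}, Proc. ICM (Berkeley, 1986),
Amer. Math. Soc., 1987, 798--820.

\bibitem{d:nr} V.~G.~Drinfeld, {\it A new realization of Yangians and quantized affine
algebras}, Soviet Math. Dokl. {\bf 36} (1988), 212--216.

\bibitem{fm} E.~Frenkel and E.~Mukhin, {\it The Hopf algebra
${\rm Rep}\,U_q\widehat{\mathfrak{gl}}_\infty$}, Selecta Math. {\bf 8} (2002), 537--635.

\bibitem{fr} I.~B.~Frenkel and N.~Yu.~Reshetikhin, {\it Quantum affine algebras and
holonomic difference equations}, Comm. Math. Phys. {\bf 146} (1992), 1--60.

\bibitem{gruw} S.~Gautam, M.~Rupert and C.~Wendlandt, {\it The $R$-matrix formalism for
quantized enveloping algebras}, arXiv:2210.06770.

\bibitem{gtw} S.~Gautam, V.~Toledano Laredo and C.~Wendlandt, {\it The meromorphic
$R$-matrix of the Yangian}, arXiv:1907.03525.

\bibitem{grw} N.~Guay, V.~Regelskis and C.~Wendlandt, {\it Equivalences between three
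presentations of orthogonal and symplectic Yangians}, Lett. Math. Phys. {\bf 109} (2019),
327--379.

\bibitem{hm} N.~Hayaishi and K.~Miki, {\it $L$ operators and Drinfeld's generators},
arXiv:q-alg/9705018.

\bibitem{ht} K.~Hong and A.~Tsymbaliuk, {\it Rank reduction in orthosymplectic types},
arXiv:2610.37460.

\bibitem{hxz} N.~Hu, X.~Xu and R.~Zhuang, {\it The Ding--Frenkel isomorphism theorem for
two-parameter quantum affine algebra $U_{r,s}(\widehat{\mathfrak{so}_{2n+1}})$},
arXiv:2405.06587.

\bibitem{j} M.~Jimbo, {\it Quantum $R$ matrix for the generalized Toda system},
Comm. Math. Phys. {\bf 102} (1986), 537--547.

\bibitem{jlm} N.~Jing, M.~Liu and A.~Molev, {\it Isomorphism between the $R$-matrix and
Drinfeld presentations of quantum affine algebra: type $C$}, J. Math. Phys. {\bf 61}
(2020), 031701; arXiv:1903.00204.

\bibitem{jlm:bd} N.~Jing, M.~Liu and A.~Molev, {\it Isomorphism between the $R$-matrix and
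Drinfeld presentations of quantum affine algebra: types $B$ and $D$}, SIGMA {\bf 16}
(2020), 043.

\bibitem{kt} S.~M.~Khoroshkin and V.~N.~Tolstoy, {\it The universal $R$-matrix for quantum
untwisted affine Lie algebras}, Funct. Anal. Appl. {\bf 26} (1992), 69--71.

\bibitem{l} G.~Lusztig, {\it Introduction to quantum groups}, Birkh\"auser, Boston, 1993.

\bibitem{rs} N.~Yu.~Reshetikhin and M.~A.~Semenov-Tian-Shansky, {\it Central extensions of
quantum current groups}, Lett. Math. Phys. {\bf 19} (1990), 133--142.

\bibitem{t} T.~Tanisaki, {\it Killing forms, Harish-Chandra isomorphisms, and universal
$R$-matrices for quantum algebras}, Internat. J. Modern Phys. A {\bf 7}, Suppl.~1B (1992),
941--961.

\bibitem{w} C.~Wendlandt, {\it The $R$-matrix presentation for the Yangian of a simple Lie
algebra}, Comm. Math. Phys. {\bf 363} (2018), 289--332.

\end{thebibliography}

\end{document}
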